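# Momentum transfer to trapped gases at arbitrary spectral resolution by stimulated light scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bragg spectroscopy of cold gases usually infers the dynamical structure factor from the momentum imparted to the cloud. In a harmonic trap, this method is commonly restricted to pulses shorter than a quarter of the trap period, which limits the resolution to the trap frequency $\omega_x$. We show that shaped pulses remove the restriction, and we determine the loss of signal involved. We give an explicit pulse for which the momentum transfer is proportional to the density response broadened by a Lorentzian of arbitrarily small width, at every holding time. We also construct protocols of any duration $t_B$ whose momentum spectrum has exactly the line shape of the energy transferred by a square pulse of that duration. At fixed fluence, the largest possible signal is a fraction $(\pi/2+o(1))/\ln(\omega_xt_B)$ of its value without the trap. Any combination of square pulses gives at most $8/(\omega_xt_B)$. The results are exact in linear response, for any interaction strength, temperature, statistics and dimensionality.

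## 1. Introduction

Inelastic scattering reveals the excitations of a many-body system through the dynamical structure factor $S(q,\omega)$. In ultracold gases the scattering is stimulated by two laser beams, and the response is commonly read from the centre-of-mass momentum after the release of the trap [1, 2]. The deposited energy and the number of scattered photons are alternative observables. The first is usually measured after thermalization [3], and the second requires optical detection close to the shot-noise limit [4].

Momentum, however, is also exchanged with the trap. Brunello *et al.* [5] derived its equation of motion and recovered the golden rule for $\omega_xt_B\ll1$ (see also [6]). Blakie, Ballagh and Gardiner [7] solved this equation for a square pulse. They concluded that the spectrum is smeared on the scale $\omega_x$ for every pulse length. They also showed that $S(q,\omega)$ can be recovered by integrating over all pulse lengths, and noted that the signal may then be very small. Fabbri *et al.* [3] found experimentally that energy and momentum spectra of one-dimensional (1D) Bose gases agree for $t_B\simeq T/4$, where $T=2\pi/\omega_x$. They observed that the momentum spectrum changes shape with the holding time, and regarded the trap as setting an upper limit on $t_B$. Echo and Ramsey sequences of Bragg pulses have been considered for other purposes [8].

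In this work, we treat all pulse shapes at once. We call *efficiency* the area of the momentum line divided by the area it would have, at equal fluence, if momentum were conserved. We obtain three results.

*(i)* One explicit pulse gives an exactly Lorentzian line of any half-width $\Gamma$, independently of the holding time. It has the largest efficiency among all single pulses with this property, and this efficiency decreases only as $1/\ln(\omega_x/\Gamma)$.

*(ii)* A universal inequality relates efficiency and line shape. It shows that a logarithmic loss cannot be avoided.

*(iii)* Pulses of any duration $t_B$ can reproduce exactly the line shape of the energy transfer, while saturating this inequality for $t_B\gg T$.

The paper is organized as follows. In Sec. 2 we derive the response to a general pulse, establish *(i)*, and compare it with schemes based on square pulses. In Sec. 3 we study the limit that the in-trap dynamics imposes on all protocols, and establish *(ii)* and *(iii)*.

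## 2. Energy and momentum transferred by a shaped pulse

### 2.1. Setup

We consider $N$ particles of mass $m$ with Hamiltonian

$$H=\sum_{i=1}^N\left[\frac{\mathbf p_i^2}{2m}+\frac12m\omega_x^2x_i^2\right]+U .$$

The potential $U$ contains the interactions and the transverse confinement, and is invariant under a common translation along $x$. An array of 1D tubes with a common axial frequency is a special case. The initial state is any mixture of eigenstates of finite mean energy. The Bragg potential is

$$V(x,t)=V_B\,\mathrm{Re}\left[g(t)\,e^{i(qx-\omega t+\varphi)}\right], \tag{1}$$

where the envelope $g$ is integrable and square integrable, and may be complex.

All signals are averaged over the grating phase $\varphi$; the four multiples of $\pi/2$ suffice. This removes the odd orders in $V_B$ and the terms proportional to $e^{\pm2i\varphi}$. We work at order $V_B^2$, so the neglected terms are $O(V_B^4)$.

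With $\rho=\sum_ie^{iqx_i}$, the response of the gas is described by

$$A(\omega)=S(q,\omega)-S(-q,-\omega),\qquad R(\tau)=\langle[\rho^\dagger(\tau),\rho(0)]\rangle=\int d\omega'A(\omega')e^{-i\omega'\tau}. \tag{2}$$

For the ground state and $\omega>0$, one has $A(\omega)=S(q,\omega)$.

The centre of mass decouples from the interactions [9]. The averages $X=\langle\sum_ix_i\rangle$ and $P=\langle\sum_ip_{x,i}\rangle$ vanish initially and obey [5]

$$\dot X=P/m,\qquad \dot P=-m\omega_x^2X+F(t).$$

Here $F=(iqV_B/2)\,\bar f\,\langle\rho^\dagger\rangle+\mathrm{c.c.}$ is the Bragg force, $f=g\,e^{-i\omega t+i\varphi}$, and the bar denotes complex conjugation. By the Kubo formula [10], the part of $\langle\rho^\dagger\rangle$ that survives the phase average in $F$ is $-(iV_B/2\hbar)\int_{-\infty}^tds\,f(s)R(t-s)$. Therefore

$$F(t)=\frac{qV_B^2}{2\hbar}\,\mathrm{Re}\int_0^\infty d\tau\;\bar g(t)\,g(t-\tau)\,e^{i\omega\tau}R(\tau). \tag{3}$$

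If the trap is released at a time $t_r$ after the pulse, the measured momentum is $\Delta P=\int dt\,w(t)F(t)$, with

$$w(t)=\cos(\omega_xt-\theta),\qquad \theta=\omega_xt_r\pmod{2\pi}.$$

For pulses with infinite tails, $t_r\to\infty$ is understood at fixed $\theta$. We define the kernel and the fluence of the pulse as

$$K(\tau)=\int dt\;w(t)\,\bar g(t)\,g(t-\tau)\quad(\tau\ge0),\qquad \Phi=\int dt\,|g(t)|^2. \tag{4}$$

Setting $\eta=K(0)/\Phi$ and $k(\tau)=K(\tau)/K(0)$, we obtain from Eq. (3)

$$\Delta P(q,\omega)=\frac{\pi V_B^2}{2\hbar}\,\eta\,\Phi\,q\int d\omega'A(\omega')\,L(\omega-\omega'),\qquad L(\delta)=\frac1\pi\,\mathrm{Re}\int_0^\infty d\tau\,k(\tau)e^{i\delta\tau}. \tag{5}$$

The line shape $L$ does not depend on the gas, and it determines $k$ uniquely.

The energy transfer follows from the first-order transition probabilities. With $\hat g(\delta)=\int dt\,g(t)e^{i\delta t}$,

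$$\Delta E(q,\omega)=\frac{\pi V_B^2}{2\hbar}\,\Phi\int d\omega'\,\omega'A(\omega')\,L_E(\omega-\omega'),\qquad L_E(\delta)=\frac{|\hat g(-\delta)|^2}{2\pi\Phi}. \tag{6}$$

If momentum were conserved, we would have $w=1$, $\eta=1$ and $L=L_E$. Thus $\eta$ is the efficiency introduced above. The fluence is a natural measure of cost, because it fixes the frequency-integrated heating $\int d\omega\,\Delta E$.

We also allow *protocols*, in which $(g,\theta)$ is drawn for each shot from a probability distribution and the results are averaged. Then $K$ and $\Phi$ denote mean values. We require $\Phi$ and the mean of $(\int|g|\,dt)^2$ to be finite. Subtraction of signals is included through $\theta\to\theta+\pi$, so we may take $\eta>0$.

Since $K$ and $\Phi$ are both quadratic in $g$, a weight can be moved from the probability of a shot to its amplitude. Hence protocols can be summed or integrated with non-negative weights, and their kernels and fluences add.

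### 2.2. Results

Fix any $\Gamma>0$ and set

$$\tau_0=T/2,\qquad r=e^{-\Gamma\tau_0},\qquad y=\tanh(\Gamma\tau_0)=\frac{1-r^2}{1+r^2},\qquad \Omega=\sqrt{4\Gamma^2+\omega_x^2}.$$

We consider the real, piecewise exponential envelope

$$g_*(j\tau_0+s)=c_j\,e^{\Gamma s}\quad(j\in\mathbb Z,\ -\tau_0<s\le0),\qquad c(z)=\sum_jc_jz^j=\frac1{\sqrt{(1+rz)(1-r/z)}}. \tag{7}$$

With $a_l=4^{-l}\binom{2l}{l}$, the coefficients are

$$c_{-j}=(-1)^jc_j=r^j\sum_{l\ge0}(-r^2)^la_la_{l+j}\qquad(j\ge0).$$

The series alternates and its terms decrease, so $0<c_{-j}\le a_jr^j$. The envelope is therefore positive for $t\le0$, and afterwards changes sign every half period. Qualitatively, the first half creates a density wave, and the second half pushes on it in step with the dipole oscillation.

The use of $(1-z)^{-1/2}$ to factorize a constant sequence at logarithmic cost goes back to Landau [11]. It also underlies known bounds on the factorization of triangular matrices [12]. Equation (7) adapts this idea to the weight $w$.

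For this pulse, the momentum transfer is

$$\boxed{\;\Delta P(q,\omega)=\frac{\pi qV_B^2}{2\hbar\,\Omega}\,\cos(\omega_xt_r+\psi)\int d\omega'A(\omega')\,\frac{\Gamma/\pi}{(\omega-\omega')^2+\Gamma^2}\;} \tag{8}$$

where $\psi=\arg(2\Gamma+i\omega_x)$. There is no condition on $\Gamma/\omega_x$, and the holding time enters only through an overall factor. At the best release time, the efficiency is

$$\eta_*=\frac{2\Gamma}{\Omega}\,\frac{M(1,y)}{y}\;\simeq\;\frac1{\ln(4\omega_x/\pi\Gamma)}\qquad(\Gamma\ll\omega_x), \tag{9}$$

where $M$ is the arithmetic-geometric mean.

To derive these formulas, note that

$$c(-z)\,c(1/z)=\frac1{(1-rz)(1+r/z)}.$$

Comparing the coefficients of $z^n$ gives

$$\sum_j(-1)^jc_jc_{j-n}=\frac{r^n}{1+r^2}\qquad(n\ge0).$$

Now write $\tau=n\tau_0+u$ with $0\le u<\tau_0$. If $s-u>-\tau_0$, then $g_*(j\tau_0+s-\tau)=c_{j-n}e^{\Gamma(s-u)}$. Otherwise it equals $r^{-1}c_{j-n-1}e^{\Gamma(s-u)}$. Both cases give

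$$\sum_j(-1)^jg_*(j\tau_0+s)\,g_*(j\tau_0+s-\tau)=\frac{e^{2\Gamma s}\,e^{-\Gamma\tau}}{1+r^2}. \tag{10}$$

Since $w(j\tau_0+s)=(-1)^jw(s)$, the kernel is

$$K(\tau)=\frac{e^{-\Gamma\tau}}{1+r^2}\int_{-\tau_0}^0ds\,w(s)e^{2\Gamma s}=e^{-\Gamma\tau}\,\mathrm{Re}\,\frac{e^{-i\theta}}{2\Gamma+i\omega_x}.$$

Inserting this into Eq. (5) proves Eq. (8).

For the fluence we use two classical facts [13]:

$$\frac1{M(a,b)}=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac1{\sqrt{a^2\cos^2\alpha+b^2\sin^2\alpha}},\qquad \frac1{M(1,y)}=\frac2\pi\ln\frac4y+o(1)\quad(y\to0).$$

By Parseval's identity,

$$I\equiv\sum_jc_j^2=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac1{|1-r^2e^{2i\alpha}|}=\frac1{(1+r^2)\,M(1,y)}. \tag{11}$$

Hence $\Phi=I(1-r^2)/2\Gamma=y/[2\Gamma M(1,y)]$, which gives Eq. (9).

We next show that Eq. (9) cannot be improved by any single pulse whose kernel is $K(0)e^{-\Gamma\tau}$ for every $\theta$. For such a pulse define

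$$B(\tau)=\int dt\,e^{i\omega_xt}\,\bar g(t)\,g(t-\tau),\qquad Z=B(0).$$

The largest value of $K(0)$ over $\theta$ is $|Z|$, and we may assume $Z\ne0$. Combining the kernels at $\theta=0$ and $\theta=\pi/2$ gives, for $\tau\ge0$,

$$B(\tau)=Ze^{-\Gamma\tau},\qquad \int dt\,e^{-i\omega_xt}\,\bar g(t)\,g(t-\tau)=\bar Ze^{-\Gamma\tau}.$$

After conjugation and a shift of $t$, the second relation reads $B(-\tau)=Ze^{-(\Gamma+i\omega_x)\tau}$. So $B$ is known on the whole axis, and its Fourier transform gives

$$\hat g(\delta)\,\overline{\hat g(\delta-\omega_x)}=\frac{Z\,(2\Gamma+i\omega_x)}{(\Gamma+i\delta)\,[\Gamma-i(\delta-\omega_x)]}.$$

Write $|\hat g(\delta)|^2=|Z|\,\Omega\,v(\delta)/(\Gamma^2+\delta^2)$. Then $v(\delta)v(\delta-\omega_x)=1$, and in particular $v$ has period $2\omega_x$. With $\alpha=\delta\tau_0$, Poisson summation gives

$$\sum_n\frac1{\Gamma^2+(\delta+2n\omega_x)^2}=\frac{\tau_0}{2\Gamma}\,\frac{1-r^2}{|1-re^{i\alpha}|^2}.$$

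Applying this to $\Phi=\int d\delta\,|\hat g|^2/2\pi$ and pairing $\alpha$ with $\alpha+\pi$, we find

$$\Phi=|Z|\,\Omega\,\frac{1-r^2}{2\Gamma}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac12\left[\frac{v}{|1-re^{i\alpha}|^2}+\frac{1/v}{|1+re^{i\alpha}|^2}\right]\ \ge\ |Z|\,\Omega\,\frac{1-r^2}{2\Gamma}\,I .$$

The last step uses the inequality between arithmetic and geometric means, together with Eq. (11). Thus $|Z|/\Phi\le\eta_*$, as claimed.

Finally, the tails of $g_*$ can be cut with a controlled error. Let $g_J$ retain the intervals $|j|\le J$, so that its duration is $t_B=(2J+1)\tau_0$. Writing $\|g\|_1=\int|g|\,dt$, Eq. (4) shows that $\int_0^\infty|K-K_J|\,d\tau\le\|g_*\|_1\|g_*-g_J\|_1$. Since $|c_{\pm j}|\le a_jr^j$ and the $a_j$ decrease,

$$\|g_*\|_1\le\frac{2\sqrt{1-r}}{\Gamma},\qquad \|g_*-g_J\|_1\le\frac{2\sqrt{1-r}}{\Gamma}\,r^{J+1}.$$

At the best release time the peak of $K(0)L$ is $1/(\pi\Gamma\Omega)$. Relative to this peak, the change of $K(0)L(\delta)$ at any $\delta$ is at most

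$$4(1-r)\,\frac\Omega\Gamma\,r^{J+1}\le4\sqrt{4+\pi^2}\;r^{J+1}\le15\,e^{-\Gamma t_B/2}, \tag{12}$$

where we used $1-r\le\min(1,\pi\Gamma/\omega_x)$. This bound is independent of the trap frequency.

### 2.3. Comparison with the response to square pulses

For a square pulse of duration $t_B$ followed by a holding time $t_C$, Eq. (4) gives

$$K(\tau)=\frac{\sin[\omega_x(t_B+t_C-\tau)]-\sin(\omega_xt_C)}{\omega_x}\qquad(0\le\tau\le t_B), \tag{13}$$

and $K=0$ for larger $\tau$. At $t_C=0$ this is the result of Ref. [7].

For $t_B=T/4$ and $t_C=0$, one has $\eta=2/\pi$ and $k=\cos\omega_x\tau$, whereas the energy transfer has $k=1-\tau/t_B$. Both lines have a width of order $1/t_B$. This is much smaller than the spectral width in Ref. [3], consistent with the agreement observed there. Unlike Eq. (8), the kernel (13) changes shape with $t_C$. At $t_C=T/4-t_B/2$, for example, $K(0)$ vanishes although $K$ does not.

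Equation (13) also bounds every scheme built from square pulses. A square pulse of amplitude $b$ has $|K(\tau)|\le2|b|^2/\omega_x$, and contributes at delay $\tau$ only if $\Phi\ge|b|^2\tau$. For any combination of durations, detunings and holding times, therefore,

$$\eta\,|k(\tau)|\le\frac2{\omega_x\tau}. \tag{14}$$

A Lorentzian line then requires $\eta\le2e\Gamma/\omega_x$, and the line with $k=1-\tau/t_B$ requires $\eta\le8/(\omega_xt_B)$. At a prescribed small efficiency, square pulses are thus restricted to $\Gamma\ge\eta\,\omega_x/2e$. The pulse (7) reaches $\Gamma\simeq(4/\pi)\,\omega_x\,e^{-1/\eta}$.

Two other reference cases follow from Eq. (4) by elementary integration.

- The inversion formula of Ref. [7] integrates $\Delta P$ over $t_B$ at $t_C=0$. With a cutoff $e^{-\Gamma t_B}$ it gives a Lorentzian line, with $\eta=\Gamma^2/(\Gamma^2+\omega_x^2)$.
- The usual adiabatic switching of response theory [10], $g=e^{\Gamma t}$ for $t<0$, gives the same signal as Eq. (8). Its fluence is larger, and $\eta=2\Gamma/\Omega$.

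The table evaluates these formulas, together with the universal bound derived below.

| $\Gamma/\omega_x$ | Inversion formula [7] | Adiabatic switching | Pulse (7) | Bound (16) |
|---|---|---|---|---|
| $10^{-1}$ | $9.9\times10^{-3}$ | 0.20 | 0.39 | 0.60 |
| $10^{-2}$ | $1.0\times10^{-4}$ | 0.020 | 0.21 | 0.32 |
| $10^{-3}$ | $1.0\times10^{-6}$ | 0.0020 | 0.14 | 0.22 |

## 3. Effect of the in-trap dynamics on the attainable signal

### 3.1. A bound valid for all protocols

The only properties of the trap needed here are $w(t+\tau_0)=-w(t)$ and $|w|\le1$. Let $K_n$ be the mean of the integral in Eq. (4) at $\tau=n\tau_0$, now for all integers $n$. A shift of the integration variable gives

$$K_{-n}=(-1)^n\bar K_n .$$

The line shape therefore fixes the whole sequence $K_n$, up to normalization.

For $z=e^{i\alpha}$, define

$$G_s(z)=\sum_jg(s+j\tau_0)\,z^{-j},\qquad D(z)=\int_0^{\tau_0}ds\;w(s)\,\overline{G_s(-z)}\,G_s(z),$$

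with $D$ averaged over the shots of the protocol. Expanding the product shows that the coefficient of $z^n$ in $D$ is $K_n$. The Cauchy–Schwarz inequality and Parseval's identity give

$$\int_0^{2\pi}\frac{d\alpha}{2\pi}\,|D(e^{i\alpha})|\le\Phi. \tag{15}$$

For a Lorentzian line, $K_n=K(0)r^n$ when $n\ge0$. Summing the two geometric series yields

$$D(z)=K(0)\,\frac{1+r^2}{(1-rz)(1+r/z)}.$$

By Eqs. (11) and (15), every protocol with this line shape obeys

$$\eta\le M\!\left(1,\tanh\frac{\pi\Gamma}{\omega_x}\right). \tag{16}$$

With $\xi=\Gamma\tau_0$, the ratio of $\eta_*$ to this bound is $\xi\coth\xi/\sqrt{\xi^2+\pi^2/4}$. It is at least $2/\pi$, because $\xi^2\coth^2\xi\ge1+2\xi^2/3$. At every resolution, the single pulse (7) is thus within a factor $\pi/2$ of the best possible protocol.

For a general line with $\sum_n|K_n|<\infty$, we integrate $D$ against $\mathrm{sgn}(\sin\alpha)$, as in the classical proofs of Hilbert's inequality. The mean of $z^n\,\mathrm{sgn}(\sin\alpha)$ is $2i/\pi n$ for odd $n$ and zero for even $n$. Equation (15) then gives

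$$\boxed{\;\eta\left|\sum_{n=1,3,5,\dots}\frac{\mathrm{Re}\,k(nT/2)}{n}\right|\le\frac\pi4\;} \tag{17}$$

A narrow line has $k\simeq1$ over many periods, so the sum grows logarithmically with the resolution.

### 3.2. Protocols that attain the bound

Let $\kappa$ be any Lipschitz function on $[0,1]$ with $\kappa(0)=1$. We prescribe the line shape through

$$k(\tau)=(1-\tau/t_B)\,\kappa(\tau/t_B)\quad(0\le\tau\le t_B),\qquad k(\tau)=0\quad(\tau>t_B). \tag{18}$$

The choice $\kappa=1$ gives $L(\delta)=2\sin^2(\delta t_B/2)/(\pi t_B\delta^2)$, which is precisely $L_E$ for a square pulse of duration $t_B$.

We show that, for every $t_B$, Eq. (18) is realized exactly by a protocol whose pulses last at most $t_B$. Moreover, with $\Lambda=\ln(2t_B/T)$, the supremum $\eta_{\max}$ of the efficiency over all protocols with this line shape satisfies

$$\boxed{\;\frac2\pi\,\Lambda-O(1)\;\le\;\frac1{\eta_{\max}}\;\le\;\frac2\pi\,\Lambda+O(\Lambda^{1/3})\;}\qquad(t_B/T\to\infty). \tag{19}$$

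The implied constants depend only on $\kappa$.

For the first inequality, note that $k(n\tau_0)=1+O(n\tau_0/t_B)$ when $n\tau_0\le t_B$. The sum in Eq. (17) is then $\Lambda/2+O(1)$, which proves the bound.

For the second inequality we set $\Gamma=1/t_B$. We first concentrate the pulse (7) near the times where $|w|=1$. This raises the efficiency but distorts the line, and we then cancel the distortion exactly with two-tone pulses.

**Concentrated pulse.** Fix a smooth, non-negative and nonzero function $p_0$ supported in $[-\frac12,\frac12]$, and let $0<\epsilon\le\frac12$. Let $p$ have period $\tau_0$, with

$$p(s)=p_0\!\left(\frac{s+\tau_0/2}{\epsilon\tau_0}\right)\qquad(-\tau_0<s\le0).$$

Take $g\propto p\,g_*$ and $\theta=-\pi/2$. On the support of $p$ in this interval, $w\ge\cos(\pi\epsilon/2)$. We normalize the amplitude so that $K(0)=1$. Equations (10) and (11) then give

$$K(\tau)=e^{-\Gamma\tau}\chi(\tau),\qquad \chi(\tau)=\frac{\int_{-\tau_0}^0ds\,w(s)e^{2\Gamma s}p(s)\,p(s-\tau)}{\int_{-\tau_0}^0ds\,w(s)e^{2\Gamma s}p(s)^2},\qquad \Phi\le\frac1{M(1,y)\cos(\pi\epsilon/2)}. \tag{20}$$

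The function $\chi$ is periodic, so $\chi(\tau)=\sum_l\chi_le^{2il\omega_x\tau}$, with $\sum_l\chi_l=1$.

For $t_B\ge T$, the weight $we^{2\Gamma s}$ lies between $1/(\sqrt2\,e)$ and $1$ on the support of $p$. Hence $|\chi_l|$ is at most a constant times the modulus of the $l$-th Fourier coefficient of $p$. That coefficient is $O\big(\epsilon(1+\epsilon|l|)^{-3}\big)$ because $p_0$ is smooth. It follows that

$$\sum_l|l|\,|\chi_l|=O(1/\epsilon). \tag{21}$$

To obtain pulses of duration $t_B$, we restrict $g$ to a window $[t_1,t_1+t_B]$ and integrate over $t_1$ with weight $dt_1/t_B$. The fluence is unchanged. The kernel is multiplied by

$$W(\tau)=\max(0,\,1-\tau/t_B),$$

which is the total weight of the windows containing both $t$ and $t-\tau$.

**Two-tone pulses.** For real $b$, $\beta$ and $\delta$, consider

$$g(t)=b\,e^{-i\delta t}\left[1+e^{i\beta-i(\omega_xt-\theta)}\right]\qquad(0<t<t_B),$$

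and average over $\theta=0,\pi/2,\pi,3\pi/2$. The mean of $w(t)\bar g(t)g(t-\tau)$ is $\frac12b^2e^{i\delta\tau}(e^{-i\beta}+e^{i\beta+i\omega_x\tau})$ whenever both times lie within the pulse. With $\mu=\frac12b^2t_Be^{-i\beta}$, which can be any complex number, we obtain

$$K(\tau)=W(\tau)\,e^{i\delta\tau}\left(\mu+\bar\mu\,e^{i\omega_x\tau}\right),\qquad \Phi=4|\mu| .$$

We now superpose different $\delta$. For any function $C(\tau)=\int d\delta\,\mu(\delta)e^{i\delta\tau}$ with finite norm $\|C\|=\int d\delta\,|\mu(\delta)|$, this gives a protocol with

$$K=W\,Q[C],\qquad Q[C](\tau)=C(\tau)+e^{i\omega_x\tau}\,\overline{C(-\tau)},\qquad \Phi=4\|C\|. \tag{22}$$

**Cancellation of the distortion.** It remains to find $C$ such that, for $0\le\tau\le t_B$,

$$Q[C](\tau)=\left[\kappa(\Gamma\tau)-e^{-\Gamma\tau}\right]+\sum_l\chi_l\,e^{-\Gamma\tau}\left(1-e^{2il\omega_x\tau}\right). \tag{23}$$

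The right-hand side equals $\kappa(\Gamma\tau)-e^{-\Gamma\tau}\chi(\tau)$.

For the first bracket, let $\sigma(s)=\kappa(s)-e^{-s}$ on $[0,1]$. Continue $\sigma$ linearly to zero on $[1,2]$ and set it to zero elsewhere. Since $\sigma(0)=0$, this function is Lipschitz with compact support. Both $\sigma$ and $\sigma'$ are then square integrable, so $\|\sigma\|<\infty$. The function $C_0(\tau)=\sigma(\Gamma\tau)$ has $\|C_0\|=\|\sigma\|$, independently of $\Gamma$. It vanishes for $\tau\le0$, so $Q[C_0]$ equals the first bracket.

For the sum, we use

$$C_{n,\lambda}(\tau)=e^{-\Gamma|\tau|}\left[\lambda\,e^{in\omega_x\tau}-\bar\lambda\,e^{i(n+1)\omega_x\tau}\right].$$

Since $\|e^{-\Gamma|\tau|}\|=1$, we have $\|C_{n,\lambda}\|\le2|\lambda|$. Direct substitution gives

$$Q[C_{n,\lambda}](\tau)=\lambda\,e^{-\Gamma\tau}\left[e^{in\omega_x\tau}-e^{i(n+2)\omega_x\tau}\right]\qquad(\tau\ge0).$$

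The $l$-th term in Eq. (23) is a telescoping sum of $|l|$ such expressions, with $\lambda=\chi_l\,\mathrm{sgn}\,l$. So Eq. (23) has a solution with

$$\|C\|\le\|\sigma\|+2\sum_l|l|\,|\chi_l| .$$

Adding the two protocols gives $K(\tau)=W(\tau)\,\kappa(\tau/t_B)$, which is Eq. (18) with $K(0)=1$. This holds for every $t_B$. For large $t_B$, Eqs. (20)–(22) bound the total fluence:

$$\frac1\eta=\Phi\le\left[\frac2\pi\Lambda+O(1)\right]\left[1+O(\epsilon^2)\right]+O(1/\epsilon).$$

The choice $\epsilon=\Lambda^{-1/3}$ proves Eq. (19).

In particular, take $\kappa=1$ and scale the protocol to the fluence $\Phi=t_B$ of a square pulse of unit amplitude. The momentum transferred by the protocol and the energy transferred by the square pulse are then

$$\Delta P=\eta\,\frac{\pi V_B^2t_B}{2\hbar}\,q\int d\omega'A(\omega')\,L_E(\omega-\omega'),\qquad \Delta E=\frac{\pi V_B^2t_B}{2\hbar}\int d\omega'\,\omega'A(\omega')\,L_E(\omega-\omega').$$

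Every transition contributes to the two signals with the same line shape, in the ratio $\eta q/\omega'$. This makes the correspondence observed in Ref. [3] at $t_B\simeq T/4$ exact, and extends it to arbitrary pulse durations.

## 4. Conclusions

We have shown that a harmonic trap sets no upper limit on the useful duration of a Bragg pulse when the response is read from the momentum. The pulse (7) measures the Lorentzian-broadened density response at any resolution, with a line shape unaffected by the holding time. Suitable protocols reproduce the line shape of the energy transfer for every $t_B$. The in-trap dynamics reduces the best possible signal by the factor $\pi/[2\ln(\omega_xt_B)]$ for long pulses, and the constant is sharp.

These statements hold at order $V_B^2$, and require a harmonic axial potential whose frequency is common to the whole sample. In an experiment, anharmonicity and the spread of $\omega_x$ among tubes will limit the usable duration to the dephasing time of the dipole oscillation. The bounds concern the mean signal at a given fluence. They do not address the statistical error of a numerical deconvolution of a complete scan, or observables other than the centre-of-mass motion. Within these conditions, shaped pulses should give time-of-flight measurements access to spectral features on and below the scale of the trap frequency, including the discrete axial modes of 1D gases.
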